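\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\actson}{\curvearrowright}
\newcommand{\wh}{\widehat}

\title[Absorption for arbitrary groups]{An absorption theorem for minimal actions of arbitrary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an absorption theorem for every minimal \'etale equivalence relation on the Cantor space, amenable or not. We deduce a version of the Giordano--Putnam--Skau classification theorem for extensions of a given action, valid in particular for all free minimal actions of amenable groups and for all free odometers. We also deduce that topological orbit equivalence is never rigid: every free minimal Cantor action of a countable group is orbit equivalent to continuum many pairwise non-conjugate free minimal actions of the same group. For instance, the action of $\mathrm{SL}_3(\Z)$ on $\mathrm{SL}_3(\Z_p)$ is orbit equivalent to a subshift.
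\end{abstract}
\maketitle

\section{Introduction}

This article is about minimal actions of countable groups on the Cantor space, considered up to \emph{orbit equivalence}, that is, up to a homeomorphism which carries orbits onto orbits. Giordano, Putnam and Skau \cite{GPS95} showed that invariant measures classify minimal $\Z$-actions up to this relation, and their theorem was extended to $\Z^d$ in \cite{GMPS10}. The hope of reaching further groups is one of the motivations for the dynamical approach of Melleray and Robert \cite{MR} and Melleray \cite{Mel}.

The main tool in this theory is the \emph{absorption theorem}: gluing together the orbits of a minimal AF relation along a small closed set does not change its orbit equivalence class. It appeared in \cite{GPS04}, was improved in \cite{GMPS08} and by Matui \cite{Mat}, and was given an elementary proof in \cite{Mel}. In all these works the ambient relation is AF, and the proofs draw on the large supply of automorphisms of such relations.

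For non-amenable groups one might expect the opposite behaviour. Many measure-preserving actions are superrigid, meaning that their orbits determine them up to finite index. This holds for the free ergodic profinite actions of property (T) groups, by Ioana \cite{Io}. There are also rigidity theorems for orbit equivalences with continuous cocycles \cite{CM,Li}. We show that for topological orbit equivalence the flexibility known for $\Z$ (see \cite{BH,Or}) never disappears entirely.

Our first result (Theorem \ref{t:absorption}) is that \emph{absorption holds in every minimal \'etale equivalence relation}, hence for every free minimal action of every countable group. The gluing takes place along a \emph{negligible} closed set. When the ambient relation is AF, every closed set which is null for all invariant measures is negligible, and we recover the absorption theorem of \cite{Mel} without any \'etale assumption on that set. In general, every closed set meeting each orbit at most once is negligible. So one may, for example, glue together any countable family of orbits.

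The second result (Theorem \ref{t:classification}) is a classification theorem over a given base. Call \emph{blow-up} of $\Gamma\actson X$ a minimal extension which is one-to-one outside countably many negligible sets. Suppose that $X$ is uniquely ergodic, and is either a free odometer of any group or a free minimal action of any amenable group. Then \emph{two blow-ups of $X$ are orbit equivalent exactly when their invariant measures take the same values on clopen sets}, and we determine which sets of values occur.

The third result (Theorem \ref{t:norigidity}) needs no hypothesis on the group or on the invariant measures: \emph{every free minimal Cantor action of a countable group is orbit equivalent to continuum many pairwise non-conjugate free minimal actions of that group}. Thus the topological counterpart of orbit equivalence superrigidity fails for every group and every such action.

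The proofs start from generic hyperfiniteness, which goes back to Sullivan, Weiss and Wright \cite{SWW} (see also \cite[Theorem 12.1]{KM}). It suggests that a minimal \'etale relation $R$ should agree with an AF subrelation outside a meager invariant set $A$. We build such a subrelation so that $A$ avoids the negligible sets under consideration. When $R$ is not amenable, $A$ may have full measure, so it cannot be treated as a small error. Instead we carry out the AF theory with homeomorphisms which move each point of $A$ only within its own class. This is why there is no conflict with measured rigidity. The back-and-forth method is Krieger's \cite{Kr}, in the form with a prescribed closed set used in \cite{MR,Mel}. The ``Hilbert hotel'' argument is borrowed from \cite{Pu,Mel}.

We do not decide here which free minimal actions of amenable groups are orbit equivalent to $\Z$-actions. Our classification compares an action with its blow-ups, and does not compare arbitrary pairs of actions.

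The paper is organized as follows. After fixing terminology, we introduce negligible sets and construct the AF subrelation in Section \ref{s:negligible}. Section \ref{s:Krieger} contains a relative form of Krieger's theorem and a procedure for splitting orbits. The three results above are proved in Sections \ref{s:absorption}, \ref{s:blowups} and \ref{s:norigidity}.

\section{Background and terminology}

Throughout, $X$ is a Cantor space with a fixed compatible metric. Let a countable group $\Gamma$ act on $X$ so that each $\gamma\in\Gamma$ has a clopen set of fixed points; free actions and ample groups are examples. We give the orbit relation $R$ the topology in which the graph of each $\gamma$ is a compact open copy of $X$, and call $R$ an \emph{\'etale} relation. It is \emph{minimal} if all its classes are dense.

A \emph{local map} of $R$ is a homeomorphism between clopen sets which agrees with an element of $\Gamma$ on each piece of a finite clopen partition. Subrelations are equivalence relations on the whole space. An open subrelation $H$ of $R$ is again \'etale, and its local maps are those of $R$ whose graph lies in $H$. We write $R[x]$ for the class of $x$, $R[F]$ for the saturation of $F$, $R|_B$ for $R\cap(B\times B)$, and $R\vee Q$ for the equivalence relation generated by $R$ and $Q$.

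Let $M(R)$ be the compact set of probability measures invariant under all local maps. When $R$ is understood, $\wh U$ denotes the function $\mu\mapsto\mu(U)$ on $M(R)$, and $\wh U<\wh V$ means strict inequality at every $\mu$. A closed set $B$ is \emph{thin} if $\wh B=0$.

A \emph{castle} is a compact open subrelation $E$ together with a clopen partition of $X$ into \emph{atoms}, grouped into \emph{towers}, such that each $E$-class consists of exactly one point from each atom of some tower. Following $E$ from one atom to another in the same tower gives a local map, which we call a \emph{transition map}. Castles play the role of the finite unit systems of \cite{Kr,Mel}. Every compact open subrelation underlies a castle \cite[Lemma 3.4]{GPS04}. One may \emph{cut} a tower by partitioning one of its atoms and transporting that partition to the others.

A castle $E'$ \emph{refines} $E$ if $E\subseteq E'$, each atom of $E'$ lies in an atom of $E$, and the transition maps of $E$ send atoms of $E'$ to atoms of $E'$. If $E\subseteq E'$, cutting makes $E'$ refine $E$ and makes its atoms as small as we wish.

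An \'etale relation is \emph{AF} if it is an increasing union of compact open subrelations. The following facts are standard; (3) is the lemma of Glasner and Weiss \cite{GW}.

\begin{lemma}\label{l:basic}
Let $H$ be a minimal AF relation and $f\colon X\to\Z$ be continuous.
\begin{enumerate}
\item $M(H)\neq\emptyset$. If $\int f\,d\mu>0$ for all $\mu\in M(H)$, then $f$ has positive sum on each class of every large enough compact open subrelation.
\item If $V$ is open and nonempty then $\inf\wh V>0$. Points are thin, and a thin closed set has clopen neighborhoods $U$ with $\sup\wh U$ arbitrarily small.
\item If $U,V$ are clopen and $\wh U<\wh V$, then some local map sends $U$ into $V$.
\item If $0<\int f\,d\mu<1$ for all $\mu\in M(H)$, there is a clopen set $U$ with $\mu(U)=\int f\,d\mu$ for all $\mu\in M(H)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Uniform measures on classes of larger and larger compact open subrelations accumulate only on invariant measures, which gives (1). Part (2) follows from minimality and Dini's theorem. For (3), apply (1) to $1_V-1_U$ and match atoms within each tower. For (4), apply (1) to $f$ and $1-f$, and select in each tower as many atoms as the sum of $f$ over one of its classes.
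\end{proof}

Let $E_0$ be the relation of eventual equality on $2^\N$. An equivalence relation $Q$ on a compact space $B$ is \emph{embeddable} if there is a continuous injection $\iota\colon B\to2^\N$ such that $x\,Q\,y\Leftrightarrow\iota(x)\,E_0\,\iota(y)$. An AF relation is the tail relation of a Bratteli diagram \cite[Theorem 3.9]{GPS04}. Coding the edges of each level by binary words, we see that AF relations, and their restrictions to closed sets, are embeddable.

Finally, if $A$ is $H$-invariant, we say that a homeomorphism $h$ is \emph{inner on $A$} when $h(x)\in H[x]$ for every $x\in A$.

\section{Negligible sets}\label{s:negligible}

In this section $R$ is a minimal \'etale relation, induced by $\Gamma\actson X$.

\begin{defn}
A closed nowhere dense set $B$ is \emph{negligible} if:
\begin{enumerate}
\item[(N1)] for each compact $C\subseteq R$ there is a clopen $U\supseteq B$ such that the equivalence relation generated by $C\cap(U\times U)$ has classes of bounded size;
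\item[(N2)] for each nonempty open set $V$, some local map sends a neighborhood of $B$ into $V$.
\end{enumerate}
\end{defn}

If $R$ is AF then (N1) is automatic, so thin closed sets are negligible by Lemma \ref{l:basic}.

For any $R$, a closed set $B$ which meets each class at most once is negligible. It is nowhere dense since each class meets each nonempty open set infinitely often. The part of $C$ off the diagonal is compact and misses $B\times B$, so it misses $U\times U$ for $U$ small enough. Finally, $B$ is covered by finitely many disjoint clopen sets, each sent into $V$ by an element of $\Gamma$. The resulting map is injective on $B$, hence on a neighborhood of $B$.

The next condition is only used for the classification theorem.

\begin{defn}
The relation $R$ has \emph{uniform castles} if $M(R)\neq\emptyset$ and the following holds. For every continuous $f\colon X\to\Z$ with $\int f\,d\mu>0$ for all $\mu\in M(R)$, there is a compact open subrelation on each of whose classes $f$ has positive sum.
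\end{defn}

A \emph{free odometer} is the action by left translation of a dense countable subgroup of an infinite metrizable profinite group. It has uniform castles: use a single tower whose atoms are the cosets of a small open normal subgroup. Free minimal Cantor actions of amenable groups have uniform castles too. Indeed, Glasner and Liu \cite{GL} proved that they are almost finite, so that $X$ is partitioned by clopen towers with arbitrarily invariant F{\o}lner shapes.

\begin{prop}\label{p:generic}
Let $(B_k)$ be a sequence of negligible sets. There is an open, minimal, AF subrelation $H$ of $R$ such that each $B_k$ is thin for $H$, and
\[A=\{x: H[x]\neq R[x]\}\]
is an $R$-invariant meager $F_\sigma$ set disjoint from every $B_k$. If $R$ has uniform castles, we may also require that $M(H)=M(R)$.
\end{prop}

\begin{proof}
Adding a point to the list, we may assume that some $B_k$ is nonempty. Consider the following properties of a compact open subrelation $E'$.
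\begin{enumerate}
\item[(a)] (Given $k$ and $\gamma\in\Gamma$.) $(x,\gamma x)\in E'$ for all $x\in B_k$.
\item[(b)] (Given a nonempty clopen $V$.) Every $E'$-class meets $V$.
\item[(c)] (Given $k$ and $N\geq1$.) At most a fraction $1/N$ of each $E'$-class lies in $B_k$.
\item[(d)] (If $R$ has uniform castles, and given $f$ as in that definition.) The sum of $f$ over each $E'$-class is positive.
\end{enumerate}
There are countably many of them, and each passes to larger compact open subrelations. We show below that any compact open subrelation $E$ is contained in one which has a prescribed property from the list. So there is an increasing union $H$ of compact open subrelations in which every property is eventually met.

This $H$ is as required. It is minimal by (b), and $B_k$ is thin by (c). The set $A$ is the union of the closed sets $\{x:(x,\gamma x)\notin H\}$. It is $R$-invariant, being the union of the $R$-classes which contain several $H$-classes. By (a) it misses $\bigcup_kR[B_k]$, which is dense, so these closed sets are nowhere dense. If $\nu\in M(H)\setminus M(R)$, the Hahn--Banach theorem and an approximation give an integer-valued $f$ as in (d) with $\int f\,d\nu<0$, which (d) rules out.

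Now fix $E$. Let $T$ be a clopen set meeting each $E$-class once, and $\rho\colon X\to T$ the associated retraction. A compact open equivalence relation on $T$, contained in $R$, pulls back under $\rho$ to a compact open subrelation containing $E$.

For (a), let $C$ be the set of pairs $(x,y)$ such that one of $x,\gamma x$ is $E$-equivalent to one of $y,\gamma y$. It is compact and open in $R$. Take $U\supseteq B_k$ as in (N1). The equivalence relation $D$ generated by $C\cap(U\times U)$ has classes of bounded size, so it is compact and open. Put
\[P=\{(y,x):x\in U,\ y\in E[x]\cup E[\gamma x]\}.\]
If $(y,x)$ and $(y,x')$ are in $P$ then $(x,x')\in D$. Hence $E'=E\cup(P\circ D\circ P^{-1})$ is a compact open subrelation, and it contains $(x,\gamma x)$ for all $x\in U$.

For (b), let $T_0=T\cap E[V]$. By minimality and compactness, $T\setminus T_0$ has a finite clopen partition each piece of which is sent into $T_0$ by a local map. This gives a retraction $T\to T_0$, and we pull back the relation formed by its fibers.

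For (c), let $t$ be the largest size of an $E$-class. The closed set $\rho(B_k)$ is a finite union of images of closed subsets of $B_k$ under local maps, so it is nowhere dense. It satisfies (N2), as one sees by sending these finitely many pieces into disjoint open subsets of $V$. Choose disjoint nonempty clopen sets $V_1,\dots,V_{Nt}\subseteq T\setminus\rho(B_k)$. Then choose a clopen $U\subseteq T$ containing $\rho(B_k)$ and disjoint from the $V_i$, with local maps $\psi_i$ sending $U$ into $V_i$. For each $u\in U$, merge the $E$-class of $u$ with those of the points $\psi_i(u)$. A new class which meets $B_k$ has at least $Nt$ points, and at most $t$ of them lie in $B_k$.

For (d), let $F(x)=\sum_{y\in E[x]}f(y)$ for $x\in T$, and $F=0$ off $T$. Then $F$ and $f$ have the same integrals against $M(R)$. So there is a compact open subrelation $\Delta$ on whose classes $F$ has positive sum, and we pull back $\Delta|_T$.
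\end{proof}

If $\mu\in M(R)$ is ergodic and $R$ is not $\mu$-hyperfinite, then necessarily $\mu(A)=1$.

\section{A relative version of Krieger's theorem}\label{s:Krieger}

In this section $H$ is a minimal AF relation on $X$. The first statement is a form of the homogeneity theorem of \cite{MR}. The new requirement is that the extension be inner on a given meager set, on whose measure nothing is assumed.

\begin{prop}\label{p:Krieger}
Let $A$ be an $H$-invariant meager $F_\sigma$ set. Let $B$ be a thin closed set, disjoint from $A$, which meets each $H$-class at most once. Every homeomorphism $\theta$ of $B$ extends to a homeomorphism $h$ of $X$ which is inner on $A$ and satisfies $(h\times h)H=H$.
\end{prop}

\begin{proof}
Call \emph{state} a pair $(E,g)$, where $E$ is a castle and $g$ is a local map of $X$ onto itself, such that:
\begin{enumerate}
\item[(i)] each tower of $E$ has at most one atom meeting $B$;
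\item[(ii)] $g(C)\cap B=\theta(C\cap B)$ for each atom $C$ of $E$.
\end{enumerate}
The castle with a single atom and the identity form a state. If $(E,g)$ is a state for $\theta$, then $(gE,g^{-1})$ is a state for $\theta^{-1}$, where $gE$ is the image of $E$ under $g$.

\smallskip
\emph{Claim.} Let $(E,g)$ be a state, $E^+$ a castle refining $E$, and $F\subseteq A$ a closed set. After cutting $E^+$, there is a state $(E^+,gc)$ in which $c$ preserves each atom of $E$, commutes with the transition maps of $E$, and fixes $F$ pointwise.
\smallskip

Each $E^+$-class meets the closed set $B$ at most once, so cutting gives (i) for $E^+$. Put $B'=g^{-1}B$ and $\theta'=g^{-1}\theta\colon B\to B'$. The set $B'$ is thin and misses $A$. By (ii), $\theta'(C\cap B)=C\cap B'$ for each atom $C$ of $E$.

Fix an atom $C$ of $E$ which meets $B$, and let $D$ range over the atoms of $E^+$ contained in $C$ which meet $B$. The closed sets $B'$ and $E[F]$ are nowhere dense, so we can choose nonempty clopen sets $V_D\subseteq D\setminus(B'\cup E[F])$. The sets $\theta'(D\cap B)$ are thin, closed and pairwise disjoint. So they have pairwise disjoint clopen neighborhoods $W_D\subseteq C$ which miss $E[F]$ and all the sets $V_{D'}$, and satisfy $\wh{W_D}<\wh{V_D}$.

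By Lemma \ref{l:basic}(3) there is an involutive local map $c$ of $C$ which exchanges each $W_D$ with a subset of $V_D$ and fixes all other points. Extend $c$ to the tower of $C$ by conjugating with transition maps. By (i) we may do this for every such $C$, and we let $c$ be the identity on the remaining towers. Then $c$ has the three stated properties, and $c^{-1}\theta'(D\cap B)\subseteq D$ for every atom $D$ of $E^+$. The sets $\theta'(D\cap B)$ partition $B'$, so $c(D)\cap B'=\theta'(D\cap B)$. Applying $g$ gives (ii), and the claim is proved.

Write $A$ as an increasing union of closed sets $A_n$. Apply the claim alternately to $(E,g)$ with the set $A_n$, and to $(gE,g^{-1})$ with the set $gA_n$. In both cases $g$ is multiplied on the right by a map with the three properties of the claim relative to $E$ and $A_n$. We obtain states $(E_n,g_n)$ such that $E_{n+1}$ refines $E_n$ and $g_{n+1}=g_nc_n$, with $c_n$ as in the claim for $E_n$ and $A_n$. We can arrange that $\bigcup_nE_n=\bigcup_ng_nE_n=H$, and that the atoms of $E_n$ and of $g_nE_n$ have diameters tending to $0$.

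If $C$ is an atom of $E_m$, then $g_n(C)=g_m(C)$ for $n\geq m$. Hence $g_n$ converges uniformly to a homeomorphism $h$, which extends $\theta$ by (ii). If $\varphi$ is a transition map of $E_m$, then $g_n\varphi g_n^{-1}=g_m\varphi g_m^{-1}$ for $n\geq m$. Thus $h$ carries $E_m$ onto $g_mE_m$, and $(h\times h)H=H$. Finally $h=g_n$ on $A_n$, so $h$ is inner on $A$.
\end{proof}

To use this for an arbitrary thin set, we split the classes which meet it.

\begin{prop}\label{p:split}
Let $B$ be a thin closed set. There is an open, minimal, AF subrelation $L$ of $H$ such that $M(L)=M(H)$, each $L$-class meets $B$ at most once, and $H=L\vee H|_B$.
\end{prop}

\begin{proof}
We build increasing sequences of compact open subrelations $E_n\subseteq\Delta_n$ with $\bigcup_n\Delta_n=H$, and clopen sets $B_n$ decreasing to $B$. At stage $n$, a \emph{ball} is a class of one of $\Delta_0,\dots,\Delta_n$. Two balls are either nested or disjoint. We require that:
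\begin{enumerate}
\item[(a)] a ball which misses $B_n$ lies in a single $E_n$-class;
\item[(b)] each $E_n$-class contains at most one point of $B_n$, and if a ball $\beta$ meets $B_n$ then every point of $\beta$ is $E_n$-equivalent to a point of $\beta\cap B_n$.
\end{enumerate}
Start with $B_0=X$ and $E_0=\Delta_0$ the diagonal.

Assume that stage $n$ is done. Make $\Delta_n$ into a castle whose atoms have diameter at most $1/(n+1)$. Let $t$ be its largest class size and $N=(n+1)t$. Choose a clopen neighborhood $B_{n+1}\subseteq B_n$ of $B$, within distance $1/(n+1)$ of $B$, such that
\[\mu(C\setminus\Delta_n[B_{n+1}])>N\mu(B_{n+1})\]
for every atom $C$ and every $\mu\in M(H)$. By Lemma \ref{l:basic}(1), if $\Delta_{n+1}$ is large enough then each of its classes $\Omega$ contains, from each tower of $\Delta_n$, more than $N|\Omega\cap B_{n+1}|$ classes which miss $B_{n+1}$.

If $\Omega$ misses $B_{n+1}$, we make it a single $E_{n+1}$-class. Suppose that it meets $B_{n+1}$. Call $\beta\subseteq\Omega$ \emph{free} if it is maximal among the balls missing $B_{n+1}$. For each free $\beta$, choose a point $b_\beta\in B_{n+1}$ in the smallest ball which properly contains $\beta$; this ball may be $\Omega$. When $\beta$ is a $\Delta_n$-class, any point of $\Omega\cap B_{n+1}$ is allowed. We choose so that each point of $\Omega\cap B_{n+1}$ is assigned at least $N$ classes from each tower of $\Delta_n$.

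Define $r\colon\Omega\to\Omega\cap B_{n+1}$ as follows.
\begin{itemize}
\item For $z\in B_{n+1}$, let $r(z)=z$.
\item For $z\in B_n\setminus B_{n+1}$, let $r(z)=b_\beta$, where $\beta$ is the free ball containing $z$.
\item If $\Delta_n[x]$ meets $B_n$, let $r(x)=r(z)$, where $z$ is the point of $B_n$ in $E_n[x]$.
\item If $\beta=\Delta_n[x]$ misses $B_n$, let $r(x)=b_\beta$.
\end{itemize}
The fibers of $r$ are the $E_{n+1}$-classes in $\Omega$. All the data are constant along the towers of a suitable castle structure on $\Delta_{n+1}$. Making the same choices on all classes of a tower, we get a compact open subrelation $E_{n+1}\supseteq E_n$.

We check (a) and (b). They are clear for the classes of $\Delta_{n+1}$, so let $\beta$ be a ball of stage $n$ in a class $\Omega$ which meets $B_{n+1}$. If $\beta$ misses $B_n$, it lies in one $E_n$-class. Otherwise each $x\in\beta$ is $E_n$-equivalent to some $z\in\beta\cap B_n$. If $\beta$ misses $B_{n+1}$, all these $z$ lie in the same free ball, so $r$ is constant on $\beta$. If $\beta$ meets $B_{n+1}$, then either $z\in B_{n+1}$ or the free ball containing $z$ is properly contained in $\beta$. In both cases $r(x)=r(z)\in\beta$.

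Let $L=\bigcup_nE_n$. Each $E_{n+1}$-class meets every atom of $\Delta_n$, so $L$ is minimal. By (b), an $E_{n+1}$-class has at most $t$ points in $\Delta_n[B_{n+1}]$. If it has any, it has at least $N$ points in all. So $\nu(\Delta_n[B_{n+1}])\leq1/(n+1)$ for every $\nu\in M(L)$. Outside that set, $\Delta_n$ is contained in $L$ by (a). It follows that $\nu$ is $H$-invariant.

By (b), distinct points of $B$ are not $L$-equivalent. A ball $\beta$ is finite, so $\beta\cap B_n=\beta\cap B$ for large $n$. If $\beta$ misses $B$, it lies in one $L$-class by (a). Otherwise each of its points is $L$-equivalent to a point of $\beta\cap B$, by (b). Hence $H=L\vee H|_B$.
\end{proof}

\section{The absorption theorem}\label{s:absorption}

We first need room for copies of the relation to be absorbed. This is the classical Glimm--Effros construction (see \cite{HKL}), with a control on measures.

\begin{lemma}\label{l:room}
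Let $H$ be a minimal AF relation and $A$ an $H$-invariant meager $F_\sigma$ set. There is a continuous injection $\iota\colon2^\N\to X\setminus A$, with thin image, such that $u\,E_0\,v\Leftrightarrow\iota(u)\,H\,\iota(v)$.
\end{lemma}

\begin{proof}
Write $A$ as an increasing union of closed sets $A_n$, and $H$ as an increasing union of compact open subrelations $\Delta_n$. We build nonempty clopen sets $U_n$, and local maps $\varphi_s$ on $U_n$ ($s\in2^n$) with pairwise disjoint images. Start with $U_0=X$ and the identity.

Given stage $n$, pick $y\in U_n\setminus A$. Since $H[y]\cap U_n$ is infinite, there is a local map $\psi$ with $\psi(y)\in U_n$ such that no $\varphi_s(y)$ is $\Delta_n$-equivalent to any $\varphi_t\psi(y)$. On a small clopen neighborhood $U_{n+1}$ of $y$, put $\varphi_{s0}=\varphi_s$ and $\varphi_{s1}=\varphi_s\psi$. Shrink $U_{n+1}$ so that the images of these maps are disjoint, miss $A_n$, have diameter at most $2^{-n}$, and have total measure at most $2^{-n}$ for all $\mu\in M(H)$. Shrink it also so that no point of $\varphi_{s0}(U_{n+1})$ is $\Delta_n$-equivalent to a point of $\varphi_{t1}(U_{n+1})$.

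Let $\iota(u)$ be the point of $\bigcap_n\varphi_{u|n}(U_n)$. If $u$ and $v$ agree from coordinate $n$ on, then $\iota(v)=\varphi_{v|n}\varphi_{u|n}^{-1}\iota(u)$. If they differ at coordinate $n$, then $(\iota(u),\iota(v))\notin\Delta_n$. The lemma follows.
\end{proof}

\begin{prop}\label{p:hotel}
Let $H$ be a minimal AF relation, $A$ an $H$-invariant meager $F_\sigma$ set, and $B$ a thin closed set disjoint from $A$. Let $Q\supseteq H|_B$ be an embeddable equivalence relation on $B$. There is a homeomorphism $h$, inner on $A$, such that $(h\times h)(H\vee Q)=H$.
\end{prop}

\begin{proof}
Let $P=H|_B$, and let $Y'$ be the one-point compactification of $B\times(\Z\setminus\{0\})$. Give $Y'$ the relation which is $P$ on each $B\times\{k\}$ with $k<0$, is $Q$ on each $B\times\{k\}$ with $k>0$, and relates nothing else.

This relation is embeddable. To see it, enumerate the copies of $B$ by $j\in\N$, and take pairwise disjoint infinite sets $I_j$ of odd integers larger than $j$. Send a point of the $j$-th copy to the sequence which carries its code on the even coordinates from $2j$ on, is $1$ on $I_j$, and is $0$ elsewhere. Send $\infty$ to the zero sequence.

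The set $A\cup H[B]$ is an invariant meager $F_\sigma$. By Lemma \ref{l:room} we may regard $Y'$ as a thin closed subset of its complement, on which $H$ induces the relation just described. Identify $B$ with $B\times\{0\}$ and put $Y=B\cup Y'$. The shift $\theta(b,k)=(b,k+1)$, $\theta(\infty)=\infty$ is a homeomorphism of $Y$. It carries $H|_Y\cup Q$ onto $H|_Y$.

Let $L$ be given by Proposition \ref{p:split} for $Y$. Then
\[H=L\vee H|_Y\quad\text{and}\quad H\vee Q=L\vee(H|_Y\cup Q).\]
Proposition \ref{p:Krieger}, applied to $L$, extends $\theta$ to a homeomorphism which preserves $L$ and is inner on $A$. It carries $H\vee Q$ onto $H$.
\end{proof}

The following form is the one needed in the next section.

\begin{cor}\label{c:sub}
Let $L$ be an open subrelation of $H$, both being minimal and AF, and let $A$ be an $H$-invariant meager $F_\sigma$ set. Assume that $D=\{x:L[x]\neq H[x]\}$ is disjoint from $A$ and is null for every $\nu\in M(L)$. Then there is a homeomorphism $h$, inner on $A$, such that $(h\times h)H=L$.
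\end{cor}

\begin{proof}
We may assume that $D$ contains a point $x_0$. Let $(\Delta_m)$ be compact open subrelations increasing to $H$. The set $D$ is $H$-invariant, and it is the union of the closed sets $D_m=\{x:\Delta_m[x]\not\subseteq L[x]\}$, which are thin for $L$. By Lemma \ref{l:basic}, a local map $\psi_m$ of $L$ sends $D_m$ into the ball of radius $2^{-m}$ around $x_0$. Then $B=\{x_0\}\cup\bigcup_m\psi_m(D_m)$ is closed, is contained in $D$, and meets every $L$-class in $D$. So $H=L\vee H|_B$, and Proposition \ref{p:hotel} applies to $L$ with $Q=H|_B$.
\end{proof}

\begin{theorem}[The absorption theorem]\label{t:absorption}
Let $R$ be a minimal \'etale relation on the Cantor space, $B$ a negligible set, and $Q\supseteq R|_B$ an embeddable equivalence relation on $B$. Then $R\vee Q$ is orbit equivalent to $R$.
\end{theorem}

\begin{proof}
Take $H$ and $A$ from Proposition \ref{p:generic}. Since $B$ misses $A$, we have $H|_B=R|_B$. Let $h$ be given by Proposition \ref{p:hotel}. For $x\in A$, the map $h$ sends $(H\vee Q)[x]=H[x]$ onto $H[h(x)]=H[x]$. So $h$ maps each $R$-class contained in $A$ onto itself, and in particular $h(A)=A$. On $A$ the relations $R\vee Q$ and $R$ coincide. Off $A$ they coincide with $H\vee Q$ and $H$ respectively. Hence $(h\times h)(R\vee Q)=R$.
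\end{proof}

For example, one may glue countably many orbits of $R$ in any pattern. Choose one point in each so that these points converge to a point of yet another orbit. They form, with their limit, a negligible set, and every equivalence relation on a convergent sequence is embeddable.

The same argument shows that $R$ always has many automorphisms.

\begin{cor}
Let $B,B'$ be negligible sets for a minimal \'etale relation $R$. Any homeomorphism $B\to B'$ which carries $R|_B$ onto $R|_{B'}$ extends to an orbit equivalence of $R$ with itself. In particular, these orbit equivalences act transitively on $X$.
\end{cor}

\begin{proof}
Take $H$ and $A$ from Proposition \ref{p:generic} for $B$ and $B'$. By Lemma \ref{l:room} there is a thin closed copy $B''$ of $(B,R|_B)$ outside $A\cup H[B\cup B']$. The exchange of $B$ and $B''$ preserves $H|_{B\cup B''}$. By Propositions \ref{p:split} and \ref{p:Krieger}, it extends to a homeomorphism which preserves $H$ and is inner on $A$. As in the previous proof, this homeomorphism preserves $R$. Do the same for $B''$ and $B'$, and compose.
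\end{proof}

\section{A classification theorem for blow-ups}\label{s:blowups}

From now on $\Gamma\actson X$ is a free minimal action, with orbit relation $R$.

\begin{defn}
A \emph{blow-up} of $X$ is a minimal action of $\Gamma$ on a Cantor space $X_1$, with a factor map $\pi_1\colon X_1\to X$, such that the set of points having several preimages is covered by countably many negligible sets.
\end{defn}

The action on $X$ is a blow-up of itself, and so is any minimal Cantor extension with only countably many nontrivial fibers.

Let $X_1,X_2$ be two blow-ups. Fix $H$ and $A$ as in Proposition \ref{p:generic}, for a sequence of negligible sets which covers the points with several preimages in either of them. Put
\[H_i=\{(y,\gamma y):y\in X_i,\ (\pi_iy,\gamma\pi_iy)\in H\}.\]
This is an open AF subrelation of the orbit relation on $X_i$.

The points of $X_i$ which are alone in their fiber are dense, and $\pi_i$ is a closed map. So every nonempty open subset of $X_i$ contains the preimage of a nonempty open set. It follows that $H_i$ is minimal, and that preimages of closed nowhere dense sets are nowhere dense.

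The map $\pi_i$ is one-to-one over a set of full measure for all $\mu\in M(H)$. So it identifies $M(H_i)$ with $M(H)$, and we regard $\wh U$, for $U\subseteq X_i$, as a function on $M(H)$. We also regard $A$ as a subset of each $X_i$. It is an invariant meager $F_\sigma$ there, and off $A$ the $\Gamma$-orbits are the $H_i$-classes. We will use the following consequence of the fact that $\pi_i$ is closed.

\begin{enumerate}
\item[$(*)$] If $F\subseteq A$ is compact, each neighborhood of $F$ in $X_i$ contains $\pi_i^{-1}(N)$ for some clopen $N\supseteq F$ in $X$. Hence, near $F$, each clopen subset of $X_i$ and each local map of $H_i$ is pulled back from $X$.
\end{enumerate}

\begin{prop}\label{p:matching}
If $\{\wh U:U\subseteq X_1\text{ clopen}\}=\{\wh U:U\subseteq X_2\text{ clopen}\}$, then the actions on $X_1$ and $X_2$ are orbit equivalent.
\end{prop}

\begin{proof}
The hypothesis and Lemma \ref{l:basic}(3) give the following.
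\begin{enumerate}
\item[$(**)$] If $U$ is clopen in one of the two spaces, $V$ is clopen in the other, and $\wh U<\wh V$, then $V$ has a clopen subset $U'$ with $\wh{U'}=\wh U$.
\end{enumerate}
A \emph{matching} consists of:
\begin{itemize}
\item castles $E_i$ of $H_i$, and a bijection $\Phi$ between their atoms which sends towers to towers and satisfies $\wh{\Phi(C)}=\wh C$;
\item compact $E_i$-saturated sets $F_i\subseteq A$, and a bijection $\theta\colon F_1\to F_2$ which is the restriction of a local map of $H$, sends $E_1$-classes onto $E_2$-classes, and sends $C\cap F_1$ into $\Phi(C)$ for each atom $C$.
\end{itemize}
This notion is symmetric in $X_1$ and $X_2$. The castles with one atom, with $F_i=\emptyset$, form a matching.

\medskip
\textbf{Step 1. Extending a matching.} Suppose we are given a matching, a compact open subrelation $\Delta$ of $H_1$, a compact set $F\subseteq A$ and $\varepsilon>0$. We build a new matching, marked by $+$, and a clopen set $W\subseteq X_1$ such that:
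\begin{enumerate}
\item $E_i^+$ refines $E_i$; if $D\subseteq C$ are atoms of $E_1^+$ and $E_1$, then $\Phi^+(D)\subseteq\Phi(C)$; if $\varphi$ is a transition map of $E_1$ defined on $C$, and $\varphi'$ is the corresponding one of $E_2$, then $\Phi^+(\varphi D)=\varphi'\Phi^+(D)$;
\item $\theta^+$ extends $\theta$, and $F\subseteq F_1^+$;
\item the atoms of $E_1^+$ have diameter less than $\varepsilon$, and each $E_1^+$-class meets each atom of $E_1$;
\item $W$ misses $F_1^+$, at most a fraction $\varepsilon$ of each $E_1^+$-class lies in $W$, and $\Delta[x]\subseteq E_1^+[x]$ for all $x\notin W$.
\end{enumerate}

Let $t$ be the largest size of an $E_1$-class. Enlarge $\Delta$ to a castle refining $E_1$, whose atoms have diameter less than $\varepsilon$, and whose classes have at least $t/\varepsilon$ points and meet each atom of $E_1$. Put $F_1^+=\Delta[F_1\cup F]$.

Choose one atom, called the \emph{base}, in each tower of $E_1$. Let $T_1$ be the union of the bases $C$, and $T_2$ the union of the sets $\Phi(C)$. We will define matched castles on $T_1$ and $T_2$, pairing subsets of $C$ with subsets of $\Phi(C)$, and define $\theta^+$ on $F_1^+\cap T_1$. Everything is then transported to $X_1$ and $X_2$ by the transition maps of $E_1$ and $E_2$, which ensures (1). Below, $(D_1,\dots,D_r)$ denotes a tower of the castle $\Delta|_{T_1}$, with transition maps $\varphi_j\colon D_1\to D_j$.

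\emph{The part near $F_1^+$.} The set $F_1^+$ is nowhere dense. By $(*)$, for each tower there is a clopen set $N_1\subseteq X$ such that
\[F_1^+\cap D_1\subseteq\pi_1^{-1}(N_1)\subsetneq D_1,\]
and such that on $\pi_1^{-1}(N_1)$ each $\varphi_j$ is pulled back from a local map of $H$. Let $N_j$ be the image of $N_1$ under that map. For a base $C$, let $N_C$ be the union of the sets $N_j$, over all towers, for which $D_j\subseteq C$. Then $\wh{N_C}<\wh C=\wh{\Phi(C)}$.

The restriction of $\theta$ to $F_1\cap C$ extends to a local map of $H_2$ sending a clopen subset of $\pi_2^{-1}(N_C)$ into $\Phi(C)$. By Lemma \ref{l:basic}(3), it extends further to a local map $\psi$ of $H_2$ sending all of $\pi_2^{-1}(N_C)$ into $\Phi(C)$. We match the tower $(\pi_1^{-1}N_j)_j$ with $(\psi\pi_2^{-1}N_j)_j$, omitting empty towers. The transition maps of the latter are obtained by pulling back those of $(N_j)_j$ to $X_2$ and conjugating by $\psi$. Corresponding atoms have the same measures.

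Put $\theta^+=\psi$ on $F_1^+\cap T_1$. Once transported, $\theta^+$ extends $\theta$. By $(*)$ it is an injective map on the compact set $F_1^+$ which locally agrees with local maps of $H$, so it is the restriction of a local map of $H$. Let $F_2^+$ be its image.

\emph{The remaining part.} The sets $D_j^-=D_j\setminus\pi_1^{-1}(N_j)$ are nonempty. For each base $C$, the union of those contained in $C$ has the same measures as $\Phi(C)\setminus\psi\pi_2^{-1}(N_C)$. Using $(**)$ repeatedly, partition the latter set into clopen sets $D_j'$ with $\wh{D_j'}=\wh{D_j^-}$.

The sets $D_1',\dots,D_r'$ coming from one tower have the same measures, but need not be related by local maps. Choose a small nonempty clopen set $Z_1'\subsetneq D_1'$. For $j\geq2$, send $D_1'\setminus Z_1'$ into $D_j'$ by a local map of $H_2$, and let $Z_j'$ be the complement of the image in $D_j'$. By $(**)$, choose a clopen $Z_1\subseteq D_1^-$ with $\wh{Z_1}=\wh{Z_1'}$, and put $Z_j=\varphi_j(Z_1)$. All the sets $Z_j,Z_j'$ coming from this tower have the same measures. We match the tower $(D_j^-\setminus Z_j)_j$ with $(D_j'\setminus Z_j')_j$.

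It remains to place the sets $Z_j$ and $Z_j'$. Fix one pair of towers just matched, and corresponding atoms $M,M'$ in them. If the sets $Z_1'$ were chosen small enough, the sum of the functions $\wh{Z_j}$, over all towers and all $j$, is less than $\wh M$. So local maps send the sets $Z_j$ to pairwise disjoint subsets of $M$, and the sets $Z_j'$ to pairwise disjoint subsets of $M'$. Cut the two towers along these subsets. Add each $Z_j$, respectively $Z_j'$, as a new atom to the column over its image, and match $Z_j$ with $Z_j'$.

This completes the new matching. Let $W$ be the $E_1$-saturation of the union of all the $Z_j$. Each $E_1^+$-class consists of one $\Delta$-class outside $W$ and at most one $E_1$-class inside $W$. This gives (3) and (4).

\medskip
\textbf{Step 2. Passing to the limit.} Apply Step 1 alternately on the two sides. Let $\varepsilon$ tend to $0$, let the relations $\Delta$ increase to $H_1$ and $H_2$, and let the sets $F$ increase to $A$. Let $L_i$ be the union of the castles obtained on $X_i$. It is an open AF subrelation of $H_i$, and it is minimal by (3).

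By (1) and (3), the maps $\Phi$ define a homeomorphism $h\colon X_1\to X_2$ which carries $L_1$ onto $L_2$. It extends all the maps $\theta$, so $h(x)\in H[x]$ for $x\in A$.

If $L_1[x]\neq H_1[x]$, then by (4) $x$ belongs to all but finitely many of the sets $W$ built in $X_1$. The set of such $x$ therefore misses $A$, and is null for every $\nu\in M(L_1)$. The same holds in $X_2$. By Corollary \ref{c:sub}, there is a homeomorphism of $X_i$ which is inner on $A$ and carries $H_i$ onto $L_i$.

Composing these maps, we get a homeomorphism $X_1\to X_2$ which carries $H_1$ onto $H_2$ and maps each $H$-class in $A$ onto itself. It preserves each $\Gamma$-orbit in $A$, and off $A$ the $\Gamma$-orbits are the $H_i$-classes. So it is an orbit equivalence.
\end{proof}

We now describe a supply of blow-ups. Say that an open set $U\subseteq X\setminus\{x\}$ is \emph{clopen away from $x$} if $U\setminus N$ is clopen for every clopen neighborhood $N$ of $x$. Let $(x_k)$ be countably many points in distinct orbits, and let $U_k$ be clopen away from $x_k$. Define $\widetilde X$ as the closure of the set of all points
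\[\bigl(x,(1_{U_k}(\gamma x))_{k,\gamma}\bigr),\qquad x\in X\setminus\textstyle\bigcup_k\Gamma x_k,\]
in the product of $X$ and one copy of $\{0,1\}^\Gamma$ for each $k$. The group $\Gamma$ acts on $\widetilde X$, by the shift on the new coordinates.

The projection $\widetilde X\to X$ is one-to-one over $X\setminus\bigcup_k\Gamma x_k$. Any nonempty closed invariant subset projects onto $X$, so it contains the dense set displayed above. Hence $\widetilde X$ is minimal, and it is a blow-up of $X$.

\begin{lemma}\label{l:values}
Let $H$ be given by Proposition \ref{p:generic} for the points $x_k$. Let $G$ be the group of functions on $M(H)$ generated by the $\wh{U_k}$ and by the $\wh V$, for $V$ clopen in $X$. The functions $\wh V$, for $V$ a nonempty proper clopen subset of $\widetilde X$, are exactly the elements of $G$ lying strictly between $0$ and $1$.
\end{lemma}

\begin{proof}
Off the orbits of the $x_k$, a clopen subset of $\widetilde X$ is a Boolean combination of clopen subsets of $X$ and of finitely many sets $\gamma U_k$. The points $\gamma x_k$ involved are distinct. So its indicator function is the sum of a continuous integer-valued function on $X$ and an integer combination of the functions $1_{\gamma U_k}$.

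As $H$ is open and $H[x_k]=R[x_k]$, each $\gamma$ agrees near $x_k$ with a local map of $H$. Hence $\wh{\gamma U_k}\in G$. It follows that the clopen subsets of $\widetilde X$ generate exactly $G$. Now apply parts (2) and (4) of Lemma \ref{l:basic} to the lift of $H$ to $\widetilde X$.
\end{proof}

\begin{theorem}\label{t:classification}
Let $\Gamma\actson X$ be a free minimal action with uniform castles, for instance a free odometer or a free minimal action of an amenable group. Identify the invariant probability measures of each blow-up with those of $X$.
\begin{enumerate}
\item Two blow-ups whose clopen sets define the same set of functions on $M(R)$ are orbit equivalent.
\item Assume that $M(R)=\{\mu\}$. Two blow-ups are orbit equivalent if and only if $\mu$ takes the same set of values on their clopen sets. The sets of values which occur are the sets $G\cap[0,1]$, where $G$ is a countable subgroup of $\mathbb R$ containing the measures of the clopen subsets of $X$.
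\end{enumerate}
\end{theorem}

\begin{proof}
Choose $H$ with $M(H)=M(R)$. Then (1) is Proposition \ref{p:matching}.

An orbit equivalence carries invariant measures to invariant measures, which gives the converse in (2). By Lemma \ref{l:basic}(4), the set of values of any blow-up has the stated form.

Now let $G$ be given. By Lemma \ref{l:values}, it is enough to find, for each $s\in(0,1)$ and $x\in X$, a set $U$ which is clopen away from $x$ and has measure $s$. We build clopen neighborhoods $N_n$ decreasing to $\{x\}$, and increasing clopen sets $U^n\subseteq X\setminus N_n$, such that $r_n=s-\mu(U^n)$ lies in $(0,\mu(N_n))$. Start with $N_0=X$ and $U^0=\emptyset$. Given stage $n$, take $N_{n+1}$ with
\[\mu(N_{n+1})<\min(r_n,\mu(N_n)-r_n).\]
Since $\mu$ has no atoms, $N_n\setminus N_{n+1}$ has a clopen subset whose measure lies in $(r_n-\mu(N_{n+1}),r_n)$, and we add it to $U^n$. The set $U=\bigcup_nU^n$ is as required.
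\end{proof}

\section{The failure of rigidity}\label{s:norigidity}

For the last theorem we cannot assume uniform castles, nor even the existence of an invariant measure. We get around this by choosing $H$ first, and the blow-ups afterwards.

\begin{theorem}\label{t:norigidity}
Let $\Gamma\actson X$ be a free minimal action of a countable group on the Cantor space. There are continuum many pairwise non-conjugate free minimal Cantor actions of $\Gamma$ which are orbit equivalent to it. If $\Gamma$ is finitely generated, they can be chosen pairwise not continuously orbit equivalent. If $X$ is a free odometer, they can be chosen to be subshifts of $\{0,1\}^\Gamma$.
\end{theorem}

\begin{proof}
Fix $x_0\in X$, and take $H$ from Proposition \ref{p:generic} for $\{x_0\}$. All measures and local maps below are those of $H$. Fix a nonempty proper clopen set $V_0$.

A \emph{node} is a triple $(U,N,V)$ of clopen sets such that
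\[x_0\in N,\qquad U\cap N=\emptyset,\qquad 0<\wh V<\wh N,\qquad \wh U+\wh V=\wh{V_0}.\]
We start from $(\emptyset,X,V_0)$ and give each node two successors, as follows.

Choose a nonempty clopen $P\subseteq N\setminus\{x_0\}$ with $\wh V+\wh P<\wh N$. By minimality there is a finite set $S\subseteq\Gamma$ such that, for every $x$, at least two $\gamma\in S$ satisfy $\gamma x\in P$. By freeness there is a clopen neighborhood $N^+\subseteq N\setminus P$ of $x_0$ such that, for every $x$, at most one $\gamma\in S$ satisfies $\gamma x\in N^+$. We take $N^+$ so that $\wh V+\wh P+\wh{N^+}<\wh N$, and so that its diameter is at most half that of $N$.

Choose a nonempty clopen $V^+\subsetneq V$ with $\wh{V^+}<\wh{N^+}$. Send $V\setminus V^+$ into $N\setminus(P\cup N^+)$ by a local map, and let $U^+$ be the union of $U$ and the image. The first successor is $(U^+,N^+,V^+)$.

Let
\[m=\max_x|\{\gamma\in S:\gamma x\in U^+\}|,\]
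and let $x$ attain the maximum. Take distinct $\gamma_1,\gamma_2\in S$ with $\gamma_1x,\gamma_2x\in P$, and a clopen set $O\subsetneq P$ which contains these two points and satisfies $\wh O<\wh{V^+}$. Let $O'\subseteq V^+$ be the image of $O$ under a local map. The second successor is $(U^+\cup O,N^+,V^+\setminus O')$.

For $p\in2^\N$, let $U_p$ be the union of the sets $U$ along the branch $p$. It is clopen away from $x_0$. The functions $\wh V$ tend to $0$ along the branch, so $\wh{U_p}=\wh{V_0}$. Let $X_p$ be the blow-up associated with $U_p$. By Lemma \ref{l:values} and Lemma \ref{l:basic}(4), the clopen subsets of $X_p$ and of $X$ define the same functions on $M(H)$. By Proposition \ref{p:matching}, $X_p$ is orbit equivalent to $X$.

Let $\Sigma_p\subseteq\{0,1\}^\Gamma$ be the projection of $X_p$. Suppose that $p$ and $q$ separate at some node, with $p$ taking the first successor, and let $S$ and $m$ be attached to that node. Everything added later along $p$ lies in $N^+$. So each element of $\Sigma_p$ has at most $m+1$ symbols $1$ in the window $S$. Some element of $\Sigma_q$ has at least $m+2$. Thus the subshifts $\Sigma_p$ are pairwise distinct.

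A Cantor space has countably many clopen sets, so a given action factors onto only countably many subshifts of $\{0,1\}^\Gamma$. Hence each conjugacy class contains only countably many $X_p$, and continuum many classes occur.

If $X_q$ is continuously orbit equivalent to $X_p$, then it is conjugate to an action of $\Gamma$ on $X_p$ by local maps of the orbit relation of $X_p$. There are countably many such actions when $\Gamma$ is finitely generated. This proves the second assertion.

Finally, let $X$ be a profinite group on which $\Gamma$ acts by left translation. We show that $X_p\to\Sigma_p$ is injective. Suppose that $(x,w)$ and $(xg,w)$ belong to $X_p$, with $g\neq1$. Then $1_{U_p}(z)=1_{U_p}(zg)$ for all but at most two points $z$ of the dense set $\Gamma x$. The right-hand side is constant near $x_0$, since $x_0g\neq x_0$. But at each node we added a nonempty clopen subset of $N$ to $U_p$, and left another one, $P\setminus O$, out of it for good. So the left-hand side takes each value infinitely often on $\Gamma x$ in every neighborhood of $x_0$. This is a contradiction, and $X_p$ is conjugate to $\Sigma_p$.
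\end{proof}

In particular $\mathrm{SL}_3(\Z)\actson\mathrm{SL}_3(\Z_p)$, which is superrigid as a measure-preserving action \cite{Io}, is topologically orbit equivalent to continuum many pairwise non-conjugate subshifts. None of them is equicontinuous. They are all isomorphic to it as measure-preserving actions, as they should be.

\end{document}
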